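# Mumford curves with many automorphisms over arbitrary fields: genus 5–8, and genus one more than a prime

Claude

*Autonomous unpublished manuscript*

## Introduction

Fix a complete, algebraically closed, non-archimedean valued field $k$ with residue characteristic $p\ge0$, and call $(\operatorname{char}k,p)$ its *type*. A Mumford curve $X$ of genus $g\ge2$ over $k$ is uniformized by a Schottky group $\Gamma$. Its automorphism group is $N/\Gamma$, where $N$ is the normalizer of $\Gamma$ in $PGL(2,k)$.

Cornelissen and Kato [CK] determined $\mathrm{Aut}(X)$ and $N$ when $5\le g\le8$ and $|\mathrm{Aut}(X)|=12(g-1)$, excluding the types $(0,2)$, $(0,3)$ and $(0,5)$. We drop all conditions on $k$, admit all orders from $12(g-1)$ upwards, and find the true maximum in these genera. We then treat both questions in infinitely many further genera.

We write $D_n$ for the dihedral group of order $2n$. In characteristic $p$, $B(q,n)$ denotes a group of maps $z\mapsto\xi z+b$, where $\xi^n=1$ and $b$ runs through an additive group of order $q$.

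**Theorem.** *Let $k$ be arbitrary and $5\le g\le8$. A Mumford curve of genus $g$ with at least $12(g-1)$ automorphisms belongs to one of the following rows. Each row occurs over every field indicated.*

| | $g$ | $\mathrm{Aut}(X)$ | $N$ | $k$ |
|---|---|---|---|---|
| 1 | 5 | $S_4\times Z_2$ | $D_2*_{Z_2}D_3$ | any |
| 2 | 5 | $S_4\times Z_2$ | $D_4*_{Z_4}S_4$ | char $\ne2$ |
| 3 | 6 | $A_5$ | $D_2*_{Z_2}D_3$ | any |
| 4 | 6 | $A_5$ | $D_3*_{Z_3}A_4$ | char $\ne3$ |
| 5 | 6 | $A_5$ | $D_5*_{Z_5}A_5$ | char $\ne5$ |
| 6 | 6 | $(Z_3\times A_4)\rtimes Z_2$ | $B(9,2)*_{D_3}S_4$ | type $(3,3)$ |
| 7 | 5 | $A_5\times Z_2$ | $D_{10}*_{D_5}A_5$ | type $(0,5)$ |
| 8 | 6 | $S_5$ | $D_6*_{D_3}S_4$ | type $(0,3)$ |
| 9 | 6 | $S_5$ | $D_4*_{D_2}D_6$ | type $(0,2)$ |
| 10 | 8 | $PGL_2(7)$ | $D_8*_{D_4}S_4$ | type $(0,2)$ |

*Each of rows 7–9 is realized by exactly one curve, and row 10 by exactly two.*

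Let $M(g)$ be the largest number of automorphisms of a Mumford curve of genus $g$ over $k$.

**Theorem A.** *For every $k$, the values of $M(5),\dots,M(8)$ are as follows.*

| $g$ | in general | exceptions |
|---|---|---|
| 5 | 48 | 120 for type $(0,5)$ |
| 6 | 60 | 120 for types $(0,2)$, $(0,3)$; 72 for type $(3,3)$ |
| 7 | 48 | 24 for type $(2,2)$ |
| 8 | 42 | 336 for type $(0,2)$; 72 for type $(3,3)$ |

**Theorem B.** *Let $g-1\ge11$ be prime, and suppose $|\mathrm{Aut}(X)|\ge12(g-1)$. Then $\operatorname{char}k=p>0$. Moreover there are an integer $n\ge3$ dividing some $p^i+1$, and powers $1<q\le q'$ of $p$ congruent to $1$ modulo $n$, such that either*

(a) *$g=q-1$, $n\ge6$, $N\cong D_n*_{Z_n}B(q,n)$ and $\mathrm{Aut}(X)\cong\mathbf F_q\rtimes D_n$; or*

(b) *$g=q'-q'/q$, $nq'\ge12(g-1)$, $N\cong B(q,n)*_{Z_n}B(q',n)$ and $\mathrm{Aut}(X)\cong B(q',n)$.*

*Conversely, for all such numbers, the group in question acts on a Mumford curve of genus $g$ over $k$.*

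**Theorem C.** *Let $\operatorname{char}k=0$, and let $g-1$ be a sufficiently large prime. Then*
$$M(g)=\begin{cases}8(g+3)&\text{if }p=3\text{ and }g\equiv0,3\pmod 9,\\ 6(g+2)&\text{if }p=2\text{ and }4\mid g,\\ 6(g-1)&\text{otherwise, if }g\equiv2\pmod3,\\ 4(g+1)&\text{otherwise, if }3\mid g.\end{cases}$$

We do not make the threshold in Theorem C explicit, and we do not determine $M(g)$ for general $g$.

In characteristic zero, Herrlich [H] proved the bound $12(g-1)$ for $p>5$, and the bounds $48(g-1)$, $24(g-1)$, $30(g-1)$ for $p=2,3,5$. Rows 10, 8 and 7 attain the latter three. The exceptional two-factor amalgams in 1.7 below are triangle groups from Kato's list [K], and Bradley [Br] describes how such groups are glued. We prove what we need of this independently.

In positive characteristic, Voskuil and van der Put [VP] corrected the bound of [CKK] and found its extremal and exceptional cases, which accounts for rows 1–6 over such fields. They also showed that the order $12(g-1)$ is missed for infinitely many $g$. The table shows that two restrictions asserted in [CK] do not hold, namely $\operatorname{char}k\ne2,3$ and, in genus 6, $\operatorname{char}k\neq5$. The first was already withdrawn in the erratum to [CKK].

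The general values in Theorems A and C parallel the theory of handlebodies [MMZ], and $8(g+3)$ is familiar from the Accola–Maclachlan bound. The Sylow reduction for prime $g-1$ follows Belolipetsky and Jones [BJ]. The new points are the completeness of the table in types $(0,2)$, $(0,3)$, $(0,5)$, the exceptional maxima in genus 7 and 8, Theorem B in positive characteristic, and the first two lines of Theorem C.

The proofs run as follows. We list the amalgams that can occur as one edge of the tree of groups of $N$, and use the Euler characteristic to see how they combine. In genus 5–8 the automorphism group then acts on a very small graph, which identifies it. When $g-1$ is prime, its order is almost determined by the vertex groups. Finally we construct the curves. Orders below $12(g-1)$ in genus 7 and 8 are handled in an appendix.

## 1. Normalizers of Schottky groups

**1.1 Trees.** Put $G=\mathrm{Aut}(X)$ and $\mu=(g-1)/|G|$. Except in Section 4, we assume $\mu<1/4$.

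The group $N$ acts on the convex hull of its limit set in the Berkovich line, with finite stabilizers and finite quotient (see [GP] and [CKK, §2]). So it is the fundamental group of a finite graph of finite groups, all of which inject into $G$, and
$$\mu=\sum_{\text{edges}}\frac1{|E|}-\sum_{\text{vertices}}\frac1{|V|}.\tag{1}$$
By Riemann–Hurwitz, $X/G$ has genus zero. The graph is therefore a tree, since a surjection $N\to\mathbf Z$ would give connected unramified covers of $X/G$. We collapse edges until every edge group is proper in both of its vertex groups. Each edge group is still the full stabilizer in $N$ of a segment.

An *edge* $U*_EV$ has *indices* $a=[U:E]$ and $b=[V:E]$. It is *null* if $a=b=2$, and *positive* otherwise. Formula (1) assigns a value $\mu$ to every subtree. Attaching an edge with group $E$ and new vertex group $W$ increases this value by
$$\delta=\frac1{|E|}-\frac1{|W|}\ge\frac1{2|E|}.$$
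We use two principles repeatedly.

**(F)** The stabilizers of two distinct vertices of the Bass–Serre tree generate an infinite group.

**(S)** The normalizer in $PGL(2,k)$ of a non-trivial finite group permutes a finite set of points, so it is virtually solvable. Hence it contains no amalgam of finite groups with $\mu>0$.

Let $h$ be the least common multiple of the orders of the vertex groups. Multiplying (1) by $|G|$ shows that
$$|G|/h\ \text{ divides }\ g-1.\tag{2}$$
In particular, for each prime $r\nmid g-1$, some vertex group contains a Sylow $r$-subgroup of $G$.

**1.2 Coset graphs.** For a positive edge, let $G'\subseteq G$ be the subgroup generated by $U$ and $V$. Let $\Delta$ be the graph with vertex set $G'/U\sqcup G'/V$ and edge set $G'/E$. Its first Betti number $g'$ satisfies
$$\operatorname{lcm}(a,b)\Bigl(1-\frac1a-\frac1b\Bigr)\le[G':E]\Bigl(1-\frac1a-\frac1b\Bigr)=g'-1\le g-1.\tag{3}$$
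By (S), $E$ contains no non-trivial normal subgroup of $G'$, so $G'$ acts faithfully on $\Delta$. If $E$ is maximal in $V$ and $G'\ne U$, then $U\cap V=E$ in $G'$. In that case $\Delta$ is simple, and $[G':U]\ge b$.

If $a=2$, erase the $U$-vertices. This gives a $b$-valent graph $\Delta^\circ$ on $v=[G':V]$ vertices, with $g'-1=v(b-2)/2$. If $E$ is maximal in $V$, the edges at a vertex are permuted primitively. So either $v\le2$ or $\Delta^\circ$ is simple.

**1.3 Lemma.** *Let $\operatorname{char}k=0$, and let $U*_EV$ be an edge with $E\neq1$.*

(a) *If $N_U(E)\ne E\ne N_V(E)$, then $E\cong Z_n$ and $N_U(E)\cong N_V(E)\cong D_n$.*

(b) *$E$ has a normal $p$-subgroup with cyclic quotient. If $U$ is cyclic, then $E$ is a $p$-group. (For $p=0$, a $p$-group is trivial.)*

*Proof.* (a) The two normalizers generate their amalgam over $E$, which is infinite. Non-cyclic finite groups have finite normalizers in $PGL(2,k)$, so $E$ is cyclic. Both normalizers then lie in the normalizer $k^*\rtimes Z_2$ of a torus. The group $A=N_U(E)\cap k^*$ is normal there, so together with $N_V(E)$ it generates a finite group. In an amalgam this forces $A=E$. Thus $N_U(E)\cong D_n$, and likewise for $V$.

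(b) The group $E$ fixes a point of a residue line. It acts on the tangent space there by a character whose kernel is a $p$-group. An element whose order is not a power of $p$ fixes only the axis joining its two fixed points. If $E$ contained such an element, a cyclic $U$ would fix the segment of $E$, and so would equal $E$. ∎

**1.4 Positive characteristic.** We use [VP, Proposition 2.1], which summarizes results of [PV]. In characteristic $p$, an amalgam $U*_EV$ with $1\ne E\ne U,V$ embeds discontinuously exactly in the following cases.

(a) $E$ is cyclic of order prime to $p$, and is the stabilizer of a point of $\mathbf P^1$ in each factor.

(b) $p=2$, $E=Z_2$, one factor is $D_m$ with $m$ odd, and the other is of the same kind or is $Z_2^s$. Or $p=3$, and the amalgam is $A_4*_{Z_3}A_4$ or $B(3^s,2)*_{D_3}A_5$.

(c) $V$ is $PGL_2(q)$ or $PSL_2(q)$, $E=B(q,n)$ is a Borel subgroup of $V$, and $U=B(q^s,n)$ with $s\ge2$.

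In (a), if $|E|=n\ge3$, then each factor is $D_n$, $B(q,n)$, $A_4$, $S_4$, $A_5$, or a group $PGL_2(q)$ or $PSL_2(q)$ in which $E$ has index $q(q-1)$.

**1.5 Lemma.** *The null edges are $D_n*_{Z_n}D_n$, where $D_1=Z_2$. There is a positive edge, and so every vertex is joined by null edges to a vertex of a positive edge.*

*Proof.* The first claim follows from 1.3(a) and 1.4. If all edges were null, they would have the same $n$, and there would be at least two of them. For $n\le2$ this gives $\mu\ge1/4$. For $n\ge3$ it contradicts (S). ∎

**1.6 Proposition.** *Let $\operatorname{char}k=0$. Every positive edge has $|E|\le12$. Those with $E$ non-cyclic are among the following:*

- $p=2$: $U*_{D_2}D_{2m}$ ($m\ge3$ odd); $U*_{D_4}S_4$ ($U=D_{4m},S_4$); $U*_{A_4}A_5$ ($U=S_4,A_5$);
- $p=3$: $U*_{D_3}V$ ($V=S_4,A_5$ and $U=D_{3m},S_4,A_5$);
- $p=5$: $U*_{D_5}A_5$ ($U=D_{5m},A_5$).

*Those with $E$ cyclic and $\mu<1/6$ are among the following:*

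- (I) any $p$: $D_2*_{Z_2}D_m$ ($m=3,4,5$); $D_3*_{Z_3}V$ ($V=A_4,S_4,A_5$); $D_4*_{Z_4}S_4$; $D_5*_{Z_5}A_5$;
- $p=2$: $Z_4*_{Z_2}D_m$ ($m=3,5$);
- $p=3$: $Z_m*_{Z_3}A_4$ ($m=6,9$).

*Proof.* The finite subgroups of $PGL(2,k)$ are cyclic, dihedral or polyhedral ($A_4$, $S_4$, $A_5$). If $E=Z_n$ or $D_n$ with $n\ge3$, then by (S) the subgroup $Z_n$ is non-normal in one factor. That factor is polyhedral, so $n\le5$. If $E=D_2$ or $A_4$, then by 1.3(a) it is self-normalizing in one factor. That factor is $D_{2m}$ with $m$ odd, or $A_5$, respectively. The value of $p$ comes from 1.3(b).

Now let $E=Z_n$ and $\mu<1/6$. Then $n>1$, and we may assume $E$ is non-normal in $V$.

- If $n=2$, then $a=2$ and $b\le5$.
- If $n=3$, then $b\ge4$, so $a\le3$.
- If $n=4$ or $5$, then 1.3(a) gives $U=D_n$ or $U\cong V$. The latter has $\mu=1/6$.

Finally, if $U$ is cyclic, then 1.3 gives $p\mid n$ and $N_V(E)=E$. ∎

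We write (L) for the four amalgams $D_2*_{Z_2}D_3$, $D_3*_{Z_3}A_4$, $D_4*_{Z_4}S_4$ and $D_5*_{Z_5}A_5$. They all have $\mu=1/12$.

**1.7 Proposition.** *Let $\operatorname{char}k=0$ and $\mu\le1/12$, with $g$ arbitrary. Then $N$ is in* (L) *or is one of the following:*

- $p=2$: $Z_4*_{Z_2}D_3$; $U*_{D_2}D_6$ ($U=D_4,D_6,A_4$); $D_4*_{D_2}D_{10}$; $U*_{A_4}A_5$ ($U=S_4,A_5$); $S_4*_{D_4}S_4$; $D_n*_{D_4}S_4$ and $D_n*_{Z_n}D_n*_{D_4}S_4$ ($n=8,12,\dots$);
- $p=3$: $Z_6*_{Z_3}A_4$; $U*_{D_3}S_4$ ($U=D_6,D_9,D_{12},S_4$); $D_6*_{D_3}A_5$;
- $p=5$: $A_5*_{D_5}A_5$; $D_n*_{D_5}A_5$ and $D_n*_{Z_n}D_n*_{D_5}A_5$ ($n=10,15,\dots$).

*Proof.* The single edges are read off from 1.6. Their smallest value is $1/48$, attained by $D_8*_{D_4}S_4$. For $p=5$ it is $1/30$, attained by $D_{10}*_{D_5}A_5$.

Suppose a positive edge $e_0$ has a neighbour $e$, with group $E$ and new vertex group $W$. Then $\delta\le1/12-1/48=1/16$, so $|E|\ge8$.

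If $e$ is null, then $e_0=D_n*_{E_0}V_0$ with $n\ge8$. The two edges together have $\mu=1/|E_0|-1/|V_0|$. This equals $1/12$ for the two families listed, leaving no room for more edges, and it equals $1/8$ otherwise.

If $e$ is positive, the bound $\mu\le1/12$ leaves three cases:

- $E=D_4$, $W=D_8$ and $e_0=D_8*_{D_4}S_4$;
- $E=D_5$, $W=D_{10}$ and $e_0=D_{10}*_{D_5}A_5$;
- $E=A_4$, $W=S_4$ and $e_0=S_4*_{A_4}A_5$.

In each case the two edge groups are conjugate in the common vertex group. So two distinct vertices have the same stabilizer, namely the normalizer of $E$ in $PGL(2,k)$. This contradicts (F). ∎

**1.8 Lemma.** *Let $U*_{Z_n}V$ be an edge with $V=B(q,n)$ and $n\ge3$, and let $Q\subset V$ be the group of translations. Suppose either that $U=D_n$ and $Q$ is normal in $G'$, or that $U=B(q_0,n)$ and its translations lie in $Q$ inside $G'$. Then $n$ divides some $p^i+1$.*

*Proof.* A generator of $Z_n$ multiplies $Q$ by a primitive $n$-th root of unity $\xi$. As an $\mathbf F_p$-linear map it has eigenvalues $\xi^{p^i}$. In the first case this map is conjugate to its inverse. In the second, $U$ and $V$ fix different points of $\mathbf P^1$ by (F), so the generator multiplies the translations of $U$ by $\xi^{-1}$. Either way, $\xi^{-1}=\xi^{p^i}$ for some $i$. ∎

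**1.9 Proposition.** *Let $\operatorname{char}k=p>0$.*

(i) *If $\mu\le1/12$, then either $N$ is in* (L), *or $N=B(9,2)*_{D_3}S_4$, or every positive edge is of one of two kinds:*

- *kind* 1.4(a), *with $|E|=n\ge4$ and factors among $D_n$, $B(q,n)$, $PGL_2(q)$, $PSL_2(q)$, where $q\ge5$;*
- *kind* 1.4(c), *with $q\ge4$.*

(ii) *If $g\le8$, then a positive edge with $|E|\ge3$ either has $E=Z_n$ and factors among $D_n,A_4,S_4,A_5$, or has $p=3$ and is one of*
$$B(9,2)*_{D_3}S_4,\quad D_4*_{Z_4}B(9,4),\quad Z_3^2*_{Z_3}A_4,\quad B(9,4)*_{Z_4}B(9,4).\tag{4}$$
*These have $\mu=5/72$, $7/72$, $5/36$ and $7/36$. Hence every positive edge with $\mu<1/6$ is in* (I) *or in* (4).

*Proof.* (i) Evaluate $\mu$ on the list 1.4. An edge in (L) leaves no room for another. The same holds for $B(9,2)*_{D_3}S_4$, because a neighbouring edge would add at least $1/24$.

(ii) For edges of kind (c), and for $B(3^s,2)*_{D_3}A_5$, the graph $\Delta$ is simple. So $g'\ge(a-1)(b-1)$, which leaves only kind (c) with $q=3$ and $s=2$.

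For kind (a), an index of at least $20$ contradicts (3). So it remains to treat $V=B(q,n)$ with $q\ge5$ and $n\ge3$.

Suppose $U=D_n$. Then $v\ge2$, since $V$ contains no $D_n$. From $v(q-2)/2\le7$ we get $q\le9$, and either $v=2$, or $q=5$ and $v\le4$. A simple 5-valent graph has at least six vertices, so $v=2$, and 1.8 applies.

Suppose $U\ne D_n$. Then $a\ge4$, and (3) gives $\operatorname{lcm}(a,q)\le12$. The possible values of $a$ are $4$ and $8$ for $n=3$, $6$ for $n=4$, $12$ for $n=5$, and the powers of $p$ congruent to $1$ modulo $n$. As $n\mid q-1$, this forces $U\cong V$. Then $[G':V](q-2)\le7$, so $q\le9$ and $Q$ is a normal Sylow subgroup of $G'$. Again 1.8 applies.

For $5\le q\le9$, the conclusion of 1.8 holds only when $(q,n)=(9,4)$. ∎

## 2. The groups in genus 5–8

**2.1 Lemma.** *For an edge $D_n*_{D_4}S_4$ or $D_n*_{D_5}A_5$, put $j=[G':D_n]$. Then $j\ge5$, and $j\ge7$ if $n>12$.*

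*Proof.* Suppose the core of $D_n$ in $G'$ contained three or more rotations. They would form a cyclic normal subgroup of $G'$, which is centralized by the commutator subgroup. But the commutator subgroup contains $A_4$ or $A_5$, and hence a reflection of $D_n$. So the core contains at most two rotations, and $S_{j-1}$ has an element of order at least $n/2$. ∎

**2.2 Cubic graphs.** We use the following consequence of the censuses [CD] and [CMMP]. The connected, simple, edge-transitive cubic graphs with 8 to 14 vertices are the cube, the Petersen graph and the Heawood graph. They have 8, 10 and 14 vertices, and automorphism groups $S_4\times Z_2$, $S_5$ and $PGL_2(7)$.

**2.3 Proposition.** *Let $5\le g\le8$ and $\mu\le1/12$. Then $(g,G,N)$ is a row of the Theorem, or is $(5,A_5,A_5*_{D_5}A_5)$ or $(8,PSL_2(7),S_4*_{D_4}S_4)$.*

*Proof.* We go through 1.7 and 1.9. In positive characteristic only (L) and $B(9,2)*_{D_3}S_4$ remain. The conditions on $k$ in rows 2, 4 and 5 come from 1.4.

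(2.3.1) *The infinite families.* For the trees with three vertices, $|G|\le84$, which gives $j\le3$. For the single edges with $n>12$, we have $j=6(g-1)/(n-6)<5$. Both contradict 2.1.

(2.3.2) *$V=A_5$.* Here $\mu\ge1/40$, so $[G:V]<5$. Hence $V$ acts trivially on its cosets and is normal. The quotient $G/V$ is a quotient of $U$ in which $E$ dies, so it has order at most 2, and it is trivial if $U=A_5$. Now compare with $g-1=\mu|G|$, and note that $A_5$ contains no $D_6$ and $S_5$ contains no $D_{10}$. This leaves rows 5 and 7, and $A_5*_{D_5}A_5$ with $G=A_5$.

(2.3.3) *Indices $(2,3)$ or $(3,3)$.* The graph $\Delta^\circ$, respectively $\Delta$, is simple and cubic with $2(g-1)$ vertices, so 2.2 applies.

For $D_2*_{Z_2}D_3$ and $Z_4*_{Z_2}D_3$ we have $|G|=12(g-1)$. As $PGL_2(7)$ has no subgroup of order 84, $G$ is $S_4\times Z_2$ on the cube or $A_5$ on the Petersen graph. In both cases an edge has stabilizer $D_2$. This gives rows 1 and 3.

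For $D_4*_{D_2}D_6$ we have $|G|=24(g-1)$. As $PSL_2(7)$ contains no $D_6$, this gives row 9. For $D_8*_{D_4}S_4$ we have $|G|=48(g-1)$, which gives row 10.

For indices $(3,3)$, the group $G$ preserves a bipartition and has order $12(g-1)$ or $24(g-1)$. So $G=PSL_2(7)$. This group contains no $D_{12}$, so $N=S_4*_{D_4}S_4$.

(2.3.4) *Indices $(2,4)$.* The graph $\Delta^\circ$ is simple and 4-valent with $g-1\le7$ vertices, so it contains a triangle. Since $V$ is doubly transitive on the neighbours of a vertex, $\Delta^\circ=K_5$. As $A_5$ contains no $Z_6$, this gives rows 4 and 8.

(2.3.5) *$U*_{D_3}S_4$ with $|U|=18$ or $24$.* Here $[G:U]\ge4$ by 1.2. If $|U|=24$, this index is $(g-1)/2<4$. If $|U|=18$, then $g=6$, $|G|=72$ and $\Delta=K_{3,4}$. So $G$ has index two in $S_3\times S_4$, which excludes $U=D_9$. For $U=B(9,2)$, the group $G$ must consist of the pairs of permutations of equal sign. This is row 6.

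(2.3.6) *The remaining two edges.* For $D_4*_{D_2}D_{10}$ we get $g=7$ and a simple 5-valent graph on four vertices, which is impossible. For $D_4*_{Z_4}S_4$ the index of $S_4$ is 2 or 3. If it is 3, the action on cosets shows that $A_4$ is normal in $G$. Then $G/A_4$ has order 6 but is a quotient of $D_4$, which is absurd. So the index is 2. Since $S_4$ is a complete group, $G=S_4\times Z_2$, which is row 2. ∎

**2.4 Lemma.** *The last two cases of* 2.3 *do not occur.*

*Proof.* Write $N=V*_{D_r}V'$, and let $\varphi:N\to G$ be the quotient map. All copies of $V$ in $PGL(2,k)$ are conjugate, and so are all copies of $D_r$ in $V$. Hence the normalizer $D_{2r}$ of $D_r$ permutes the copies of $V$ containing $D_r$ transitively. So each $t\in D_{2r}\setminus D_r$ interchanges $V$ and $V'$, and $t\notin N$ by (F). We show that $t$ normalizes $\Gamma$, which is a contradiction.

For $r=5$, take $t$ central in $D_{10}$. An automorphism of $A_5$ that is trivial on $D_5$ is trivial. So $\varphi(txt^{-1})=\varphi(x)$ on $V$ and on $V'$.

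For $r=4$, take $t$ of order 8, and put $z=\varphi(t^4)$. The normalizer of $\varphi(D_4)$ in $PGL_2(7)$ is dihedral of order 16. It contains two square roots $\tau$ and $\tau z$ of $\varphi(t^2)$, and both interchange $\varphi(V)$ and $\varphi(V')$.

The maps $x\mapsto\varphi(txt^{-1})$ and $x\mapsto\tau\varphi(x)\tau^{-1}$ on $V$ agree on $D_4$. So they are equal or differ by conjugation by $z$. Replacing $\tau$ by $\tau z$ if necessary, we may assume they are equal. Since $\tau^2=\varphi(t^2)$, they then agree on $V'$ as well. ∎

## 3. The groups when $g-1$ is prime

Put $\ell=g-1$, a prime. By (2), $|G|$ is $h$ or $h\ell$.

**3.1 Lemma.** *Suppose $N=U*_EV$, $|G|=h\ell$ with $\ell\nmid h$, and $G$ has a normal subgroup $\Lambda$ of order $\ell$. Then:*

(i) *$E$ is not a non-normal maximal subgroup of $U$ or of $V$;*

(ii) *$N$ is not $D_2*_{Z_2}D_4$;*

(iii) *if $N=Z_2*Z_3$, then $\ell\equiv1\pmod3$.*

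*Proof.* The group $G$ acts on the cosets of a complement of $\Lambda$ as a transitive group of affine maps of $\mathbf F_\ell$. Each of $U$ and $V$ fixes a point, and they have no common fixed point. So both act non-trivially, while $E$ fixes two points and acts trivially. This gives (i) and (iii).

In (ii), the image of $D_2$ in $G/\Lambda\cong D_4$ is generated by $E$ and a commutator. So $D_2$ acts by translations, and hence trivially. ∎

**3.2 Lemma.** *Suppose $|G|=h\ell$, and that either $\mu\le1/12$ and $\ell\ge11$, or $\operatorname{char}k=0$ and $\ell>72$. Then $N=Z_2*Z_3$ and $\ell\equiv1\pmod3$.*

*Proof.* We have $\mu h=1$. For any positive edge, $\mu h$ is at least the positive integer $\operatorname{lcm}(a,b)(1-1/a-1/b)$, and strictly larger if there are other edges. So $N$ is a single edge with indices $(2,3)$, $(2,4)$ or $(3,3)$.

We claim that the Sylow $\ell$-subgroup is normal. In the second situation this is clear, since $h\le72$ by 1.6. In the first, $h\mid48$ by 1.7 and 1.9(i). If the claim failed, then $\ell\in\{11,23,47\}$, and $G$ would act doubly transitively on its $\ell+1$ Sylow $\ell$-subgroups. No non-abelian simple group has order dividing $48\ell$, so $G$ is solvable. Then $\ell+1$ would be a prime power, which it is not.

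Now 3.1(i) and (S) show that either $E=1$, or the indices are $(2,4)$ and $E$ is neither normal nor maximal in $V$. In positive characteristic 1.9(i) excludes both possibilities. In characteristic zero the second gives $N=D_2*_{Z_2}D_4$ by 1.3(a), contrary to 3.1(ii). So $E=1$, and $\mu<1/4$ gives $N=Z_2*Z_3$. ∎

**3.3 Necessity in Theorem B.** By 3.2 we have $|G|=h$, so $\mu h=\ell\ge11$.

(3.3.1) *Characteristic zero.* Outside the infinite families, all groups in 1.7 have $\mu h\le5$. In the families, $j=h/2n$ is at most 3 for $S_4$. For $A_5$ it is at most 6, and it equals 3 when $n=10$. This contradicts 2.1.

So $\operatorname{char}k=p>0$. The amalgams (L) and $B(9,2)*_{D_3}S_4$ also have $\mu h\le5$. Hence all positive edges are of the two kinds in 1.9(i).

(3.3.2) *Suppose no vertex group is $PGL_2(q)$ or $PSL_2(q)$ with $q\geq4$.* Then all vertex groups are $D_n$ or $B(\cdot,n)$, for a single $n$. After conjugating, all edges have the same group $E=Z_n$. Some vertex group $B$ is of Borel type.

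Suppose there were two other vertex groups. Replace each dihedral one by $dBd^{-1}$, where $d$ is one of its reflections. This gives three Borel groups containing $E$ and stabilizing distinct vertices. Two of them fix the same point of $\mathbf P^1$, contrary to (F). So $N$ is a single edge.

Let $N=D_n*_{Z_n}B(q,n)$. Then $p$ is odd, as otherwise $G=B(q,n)$ would contain $D_n$. So $|G|=2qn$ and $\ell=q-2$, and the translations form a normal subgroup. As $q\ge13$, the inequality $2qn\ge12(q-2)$ means $n\ge6$. With 1.8 this gives (a).

Let $N=B(q,n)*_{Z_n}B(q',n)$ with $q\le q'$. Then $G=B(q',n)$ and $\ell=q'-q'/q-1$. With 1.8 this gives (b).

(3.3.3) *Suppose some vertex group $P$ is $PGL_2(q)$ or $PSL_2(q)$ with $q\ge4$.* Put $n_\pm=q\pm1$ in the first case, and $n_\pm=(q\pm1)/2$ in the second, where $q$ is odd. As $q\geq4$ runs through the powers of $p$, these numbers are all distinct. The edge groups at $P$ are $Z_{n_+}$ and $B(q,n_-)$. Moving along the tree, we see that every vertex group is $P$, $D_{n_\pm}$ or $B(\cdot,n_\pm)$. Hence $|G|=|P|p^i$ for some $i\ge0$.

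Let $i=0$. No power $q'$ of $p$ with $1<q'\le q$ is congruent to 1 modulo $n_+$, and no $B(q^s,n_-)$ with $s\geq2$ embeds in $P$. So all edge groups are $Z_{n_+}$, and all vertex groups are $P$ or $D_{n_+}$. In each of them $Z_{n_+}$ has normalizer $D_{n_+}$, so by (S) there are only two vertices. Then $\ell$ is $(q-2)(q+1)$ or half of it. This is never a prime $\ge11$.

Let $i>0$. A Sylow $p$-subgroup $Q$ of $G$ is the translation group of a vertex group $B=B(qp^i,n_\pm)$, which has index $q\mp1$. As $Q$ is abelian, the $q+1$ Sylow $p$-subgroups of $P$ lie in distinct Sylow subgroups of $G$. So $G$ has exactly $q+1$ of these, and $B=N_G(Q)$.

The group $Q\cap P$ permutes the other $q$ Sylow subgroups regularly. So a subgroup $Q_1\subset Q$ of order $p^i$ normalizes all of them, and therefore lies in all of them. It follows that $Q_1$ commutes with $PSL_2(q)$. But the Borel subgroup of $PSL_2(q)$ normalizing $Q\cap P$ lies in $B$, and it contains a non-trivial element of order prime to $p$. No such element of $B$ centralizes a non-trivial translation. This contradiction completes the proof. ∎

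**3.4 The upper bound in Theorem C.** Suppose $|G|>4(g+1)$. If $|G|=h\ell$, then 3.2 gives $|G|=6\ell$ and $g\equiv2\pmod 3$. So let $|G|=h$. Then every Sylow subgroup lies in a vertex group. Those of odd order are cyclic, and the others are cyclic or dihedral.

(3.4.1) *For large $\ell$, the group $G$ has a cyclic normal subgroup $C$ of prime power order greater than $48$.*

We have $|G|\le48\ell$ by 1.7. If $\ell$ divides $|G|$, we can therefore take the Sylow $\ell$-subgroup. Otherwise, Riemann–Hurwitz shows that $|G|$ divides twice the least common multiple of the ramification indices. As $\mu<1/4$, there are at most four indices, and at most two exceed 6. So $|G|\le72t^2$, where $t$ is the largest order of an element of $G$.

Assume that no such $C$ exists. Let $O$ be the largest normal subgroup of odd order. Its Fitting subgroup is cyclic and self-centralizing, so $|O|$ is bounded.

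If the Sylow 2-subgroups are cyclic, $G/O$ is a 2-group by Burnside's theorem. If they are dihedral, the Gorenstein–Walter theorem [GW] says that $G/O$ is a 2-group, or $A_7$, or lies between $PSL_2(q)$ and $P\Gamma L_2(q)$ with $q$ odd. In the last case $q$ is prime, since odd Sylow subgroups are cyclic, and then $|G|\le72t^2$ bounds $q$.

If $G/O$ is a 2-group, the rotations in a Sylow 2-subgroup that centralize $O$ form a cyclic subgroup of bounded index, which is normal in $G$ once $|G|$ is large. So in all cases $|G|$ is bounded, and hence so is $\ell$.

(3.4.2) *The edges at $C$.* The group $C$ lies in a cyclic or dihedral vertex group $W$. By 1.5 we may take $W$ on a positive edge $W*_EV$. Put $\varepsilon=1/|W|<1/48$. Reflections of $W$ invert $C$, so they do not lie in $[G,G]$. We claim that the edge is one of the following:

1. $E=Z_2$ and $|V|=4$;
2. $E=Z_3$ and $V=A_4$;
3. $E=D_3$ and $V=S_4$, with $p=3$;
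4. $E=D_2$ and $V$ is dihedral, with $p=2$.

For $|E|\le2$ this follows from $\mu<1/4$. For other cyclic $E$ it follows from (S) and 1.3(a). For non-cyclic $E$, use 1.6 and the fact that $E\cap[V,V]$ contains no reflection of $W$. Only $E=D_2$ with $V=S_4$ needs a comment. There $E\cap A_4$ would be central both in $W$ and in $N_V(E)\cong D_4$, contrary to (S).

Note that a null edge at $W$ adds $\varepsilon$ to $\mu$. Any further positive edge at $W$, or at its null neighbour, is again one of these four and adds at least $1/8$.

(3.4.3) *Cases 1–3.* In cases 1 and 2 the edge has $\mu=1/4-\varepsilon$, so it is all of $N$. In case 1, $[G:W]\le2$, so $|G|=4\ell+4[G:W]\le4(g+1)$, contrary to assumption.

In case 2, $[G:W]$ divides 4. It exceeds 2, because $W$ does not contain $A_4$. So $W=Z_{3l}$ with $l$ odd, $|G|=12l$ and $\ell=3l-4$. Also $p=3$ by 1.3(b).

In case 3, write $W=D_{3l}$. The edge has $\mu=1/8-\varepsilon$. By (F), no $D_3$-edge at $V$ leads to a second dihedral group. So any further edge at $V$ adds at least $1/8$. Hence $N$ has at most one more edge, with new vertex group $W$, $S_4$ or $D_4$, and $\mu\in\{1/8-\varepsilon,\ 1/8,\ 1/4-\varepsilon\}$. As before $[G:W]=4$, so $l$ is odd and $|G|=24l$. Thus $\ell$ is $3l-4$, $3l$ or $6l-4$, and only the first can be prime.

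In cases 2 and 3, the action on the four cosets of $W$ shows that $Z_l$ is normal in $G$. By 1.2 it meets $E$ trivially, so $3\nmid l$. Therefore $g=3l-3\equiv0,3\pmod9$, and $|G|\le24l=8(g+3)$.

(3.4.4) *Case 4.* Write $V=D_{2m}$ and $W=D_{2m'}$. The edge has $\mu=1/4-1/(4m)-\varepsilon$. A further positive edge adds at least $1/8$, except for a $D_4$-edge at $V$, which needs $m\ge4$ and adds $1/12$. So a further positive edge is possible only if $m=2$, and then its new vertex group has order 8. Thus $N$ has at most one more edge, and in all cases $|G|=4\operatorname{lcm}(m,m')$.

By (S), the centres of $V$ and $W$ are distinct, so they generate $E$. Hence $E$ is central in $V\cap W$, which forces $V\cap W=E$ in $G$. So $|G|=4mm'$, and $\Delta=K_{m,m'}$.

The central involution $z$ of $V$ fixes every coset of $W$, and it is a reflection of $W$. So the core of $W$ is dihedral of order at least $2m'$, and its rotations form a cyclic normal subgroup of $G$ inverted by $z$. Therefore $z\notin[V,V]$, and $m$ is odd. In particular $m\ge3$, and the same argument shows that $m'$ is odd.

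A null edge would now give $\ell=m(m'-1)$ or $m'(m-1)$, which is not prime. So $g=(m-1)(m'-1)$ is divisible by 4, and $|G|=4mm'\le6(g+2)$. ∎

## 4. Realization

**4.1 Lemma.** *Let finite groups $U,V\subset PGL(2,k)$ fix points $u,v$ of the Berkovich tree. Suppose that a point $x$ strictly between them has the same stabilizer $E\ne U,V$ in both groups. Then $U$ and $V$ generate a discontinuous group isomorphic to $U*_EV$.*

*Proof.* Remove $x$, and let $A$ be the component containing $u$. An element of $U\setminus E$ moves $x$ to another point at the same distance from $u$. So it maps the complement of $A$ into $A$. The same holds for $V$, and Klein's combination argument applies. ∎

A surjection from such an amalgam onto a finite group $G$, injective on both factors, has a Schottky kernel. It yields a Mumford curve of genus $1+\mu|G|$ on which $G$ acts.

**4.2 Three constructions.**

(a) Let $E$ be cyclic of order prime to $\operatorname{char}k$, possibly trivial. Suppose it is the stabilizer of $0$ in $V$ and of $\infty$ in $U$. Conjugate $U$ by $z\mapsto\lambda z$ with $|\lambda|$ small. Then 4.1 applies at every point of a long segment of the axis. The length of this segment bounds the cycle lengths in the skeleton of the curve from below. So we obtain infinitely many non-isomorphic curves.

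(b) Let $(V,r)$ be $(S_4,3)$, $(S_4,4)$ or $(A_5,5)$, with $\operatorname{char}k=0$ and $p\mid r$. We realize $D_n*_{D_r}V$ for every proper multiple $n$ of $r$.

Let the rotation of order $r$ be $z\mapsto\xi z$. The group $V$ has no normal $p$-subgroup with cyclic quotient, so it fixes a unique point $v$, say the disc $D(c,R)$. The rotation acts non-trivially on the residue line at $v$, since its normal closure in $V$ is not a $p$-group. This forces $R=|\xi-1||c|$.

A root of unity $\eta$ therefore fixes $v$ only if $|\eta-1|\le|\xi-1|$, that is, only if $\eta^r=1$. So $v$ has stabilizer $D_r$ in $D_n$. As $D_r$ is maximal in $V$, Lemma 4.1 applies at a point near $v$.

(c) Let $k$ have type $(0,2)$, and let $m'\ge3$ be odd and $m\geq2$. We realize $D_{2m}*_{D_2}D_{2m'}$. Take $E=\{\pm z,\pm1/z\}$. Let $D_{2m}\supset E$ rotate about $\{0,\infty\}$, and let $D_{2m'}\supset E$ rotate about $\{1,-1\}$. Let $x=D(1,R)$, with $R$ slightly larger than $|2|$. This point lies between the two axes, and the only non-trivial rotations of either group fixing it have order 2. So 4.1 applies.

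**4.3 The rows of the Theorem.** The amalgams are realized by 4.2, and by 1.4 in positive characteristic. The surjections are as follows.

- Rows 1, 3, 4, 6, 8, 9 and 10 come from the vertex and edge stabilizers in the graphs of 2.3.
- Row 5 comes from the inclusion $D_5\subset A_5$, and row 7 from $D_{10}=D_5\times Z_2$.
- For row 2, send $D_4$ to $\langle(1234),(13)\gamma\rangle$, where $\gamma$ generates the factor $Z_2$.

The gluing causes no ambiguity. In all rows but row 9, every automorphism of $E$ extends to one of the factors. In row 9 the amalgam is determined by the condition that the two centres differ.

In rows 6–10 the group obtained is all of $\mathrm{Aut}(X)$, since Section 2 allows no larger one.

We now count the curves in rows 7–10. In rows 7, 8 and 10, the subgroup $N\subset PGL(2,k)$ is unique up to conjugacy, because $D_{2r}$ is the normalizer of $D_r$. In row 9 there are two choices of $D_4$ for a given pair $D_2\subset D_6$, and the normalizer of $D_6$ interchanges them. It remains to count the surjections $N\to G$ up to $\mathrm{Aut}(G)$.

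- In rows 7 and 8, normalize the map on $V$. The central involution of $D_{2r}$ must go to the only involution centralizing $D_r$. So there is one kernel.
- In row 9, an automorphism of the pair $(D_4,D_6)$ preserving $D_2$ fixes both centres, and hence fixes $D_2$ pointwise. There are four such automorphisms, namely the conjugations by elements of $D_2$. So there is one kernel.
- In row 10, normalize the map on $S_4$, whose centralizer in $G$ is trivial. There are two extensions to $D_8$, given by $\tau$ and $\tau z$ as in 2.4. So there are two kernels. The group $N$ is its own normalizer, because its subgroups $S_4$ are conjugate in $N$ and self-normalizing in $PGL(2,k)$. So the two curves are not isomorphic.

Finally, consider rows 1–5. A curve with a larger group would lie in one of rows 6–9. Row 6 is impossible because $60\nmid72$. Rows 7–9 contain finitely many curves, while 4.2(a) provides infinitely many. This proves the Theorem. ∎

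**4.4 The remaining curves.** For Theorem A we use the following surjections.

- For $g=7$ and $\operatorname{char}k\ne2$: $D_2*_{Z_2}D_4\to S_4\times Z_2$, from the graph of the octahedron.
- For $g=7$ and $\operatorname{char}k=2$: $Z_2*D_2\to D_{12}$.
- For $g=8$: $Z_2*Z_3\to Z_7\rtimes Z_6$.
- For $g=8$ and $\operatorname{char}k=3$: $D_4*_{Z_4}B(9,4)\to\mathbf F_9\rtimes D_4$, where a reflection acts by Frobenius.

For Theorem B, let $\xi$ be a primitive $n$-th root of unity. The field $\mathbf F_p(\xi)$ has an involution inverting $\xi$. Choosing bases, we obtain a semilinear involution of $\mathbf F_q$ and a semilinear injection $\mathbf F_q\to\mathbf F_{q'}$. These define the surjections in (a) and (b). This completes the proof of Theorem B.

For Theorem C we use the following surjections.

- $D_2*_{Z_2}D_{g+1}\to D_{g+1}\times Z_2$.
- If $\ell\equiv1\pmod3$: $Z_2*Z_3\to Z_\ell\rtimes Z_6$.
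- If $p=2$ and $m=g/2+1$ is odd: $D_6*_{D_2}D_{2m}\to D_3\times D_m$.
- If $p=3$ and $l=g/3+1$ is prime to 3: $D_{3l}*_{D_3}S_4\to Z_l\rtimes S_4$, where odd permutations invert $Z_l$.

Together with 3.4, this proves Theorem C. ∎

## A. Appendix: smaller orders in genus 7 and 8

The Theorem gives $M(5)$ and $M(6)$, and also $M(8)$ in type $(0,2)$. So for $g=8$ we exclude that type. In all remaining cases $|G|<12(g-1)$, and we must show that the orders found in 4.4 are not exceeded. We use the lists 1.6 and 1.9(ii).

**A.1 No vertex group is $A_5$.** Otherwise $G=A_5$, and $\mu=1/10$ for $g=7$ or $\mu=7/60$ for $g=8$. An edge at that vertex has value $1/12$ or $1/15$, or $1/20$ in type $(0,2)$. So there is another edge. It adds at least $1/15$, which is too much.

**A.2 Genus 7, $\operatorname{char}k\ne2$.** Suppose $48<|G|<72$, so that $\mu<1/8$. Every positive edge with $\mu<1/8$ forces $12\mid|G|$, except possibly $D_4*_{D_2}D_{2m}$. That edge requires $8m\mid|G|$, so $m=7$ and $|G|=56$. But then $D_{14}$ has index two, and its centre is normal in $G$, contrary to 1.2.

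So $|G|=60$ and $\mu=1/10$. By (2) and 1.5, a positive edge has a vertex group of order divisible by 5. By the lists, such an edge with $\mu\le1/10$ and vertex orders dividing 60 contains $A_5$. This contradicts A.1.

**A.3 Genus 7, $\operatorname{char}k=2$.** Suppose $24<|G|<72$. By 1.9(ii) and A.1, all positive edges have $|E|\le3$ and $\mu\ge1/12$. A neighbouring edge with $|E|\le3$ would add at least $1/6$. A neighbouring null edge with $|E|>3$ would be attached to the dihedral factor of an edge $U*_{Z_2}D_n$, giving the value $1/2-1/|U|$. In both cases $\mu\ge1/4$. So $N$ is a single edge, and we go through its possible indices.

- Indices $(2,3)$ and $(3,3)$ give a simple cubic edge-transitive graph on 12 vertices, contrary to 2.2.
- Indices $(2,m)$ with $m\ge5$ odd give $v(m-2)=12$. This means a simple 5-valent graph on four vertices.
- Indices $(2,4)$ give $|G|=72$.
- Indices $(3,4)$ and $(3,5)$ would make $g-1$ divisible by 5 or 7.
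- Indices $(4,4)$ give $[G:U]=3$, contrary to 1.2.

**A.4 Genus 8.** Suppose $42<|G|<84$, so that $\mu<1/6$. The edge $D_2*_{Z_2}D_5$ would give $20\mid|G|$ and $|G|\le46$. The edge $D_2*_{Z_2}D_4$ gives $8\mid|G|$ and $|G|\le56$. All other positive edges force $12\mid|G|$. So $|G|\in\{48,56,60,72\}$, which settles characteristic 3.

For the other fields, (2) and 1.5 show that the Sylow subgroups for the primes 2, 3 and 5 lie in vertex groups of positive edges.

- If $|G|=48$, a vertex order is divisible by 16. This leaves only $D_{24}*_{D_3}S_4$, but $D_{24}$ does not contain $S_4$.
- If $|G|=60$, the edge containing an element of order 5 contains $A_5$, contrary to A.1.
- If $|G|=72$, a vertex order is divisible by 9. The edge $Z_9*_{Z_3}A_4$ has $\mu>7/72$. For $D_{9i}*_{D_3}S_4$, 1.2 gives $i=1$ and $\Delta=K_{3,4}$, which was excluded in (2.3.5).
- If $|G|=56$, then $N=D_2*_{Z_2}D_4$. As $G$ is generated by 2-elements, its Sylow 2-subgroup is not normal. So its Sylow 7-subgroup is normal, contrary to 3.1(ii).

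This proves Theorem A. ∎

## References

[BJ] M. Belolipetsky and G. A. Jones, *Automorphism groups of Riemann surfaces of genus $p+1$, where $p$ is prime*, Glasgow Math. J. 47 (2005).

[Br] P. E. Bradley, *Riemann existence theorems of Mumford type*, arXiv:math/0210204.

[CD] M. Conder and P. Dobcsányi, *Trivalent symmetric graphs on up to 768 vertices*, J. Combin. Math. Combin. Comput. 40 (2002).

[CMMP] M. Conder, A. Malnič, D. Marušič and P. Potočnik, *A census of semisymmetric cubic graphs on up to 768 vertices*, J. Algebraic Combin. 23 (2006).

[CK] G. Cornelissen and F. Kato, *Mumford curves with maximal automorphism group II: Lamé type groups in genus 5–8*, arXiv:math/0207246.

[CKK] G. Cornelissen, F. Kato and A. Kontogeorgis, *Discontinuous groups in positive characteristic and automorphisms of Mumford curves*, Math. Ann. 320 (2001), and its erratum.

[GP] L. Gerritzen and M. van der Put, *Schottky groups and Mumford curves*, Lecture Notes in Math. 817, Springer, 1980.

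[GW] D. Gorenstein and J. H. Walter, *The characterization of finite groups with dihedral Sylow 2-subgroups*, J. Algebra 2 (1965).

[H] F. Herrlich, *Die Ordnung der Automorphismengruppe einer $p$-adischen Schottkykurve*, Math. Ann. 246 (1980).

[K] F. Kato, *$p$-adic Schwarzian triangle groups of Mumford type*, arXiv:math/9908174.

[MMZ] D. McCullough, A. Miller and B. Zimmermann, *Group actions on handlebodies*, Proc. London Math. Soc. 59 (1989).

[PV] M. van der Put and H. H. Voskuil, *Discontinuous subgroups of $PGL_2(K)$*, J. Algebra 271 (2004).

[VP] H. H. Voskuil and M. van der Put, *Mumford curves and Mumford groups in positive characteristic*, J. Algebra 517 (2019); arXiv:1707.03644.
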